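\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage[OT2,T1]{fontenc}

\newcommand{\BQ}{{\mathbb Q}} \newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BF}{{\mathbb F}} \newcommand{\BP}{{\mathbb P}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\Gal}{{\mathrm{Gal}}} \newcommand{\Sel}{{\mathrm{Sel}}}
\newcommand{\ord}{{\mathrm{ord}}} \newcommand{\rank}{{\mathrm{rank}}}
\newcommand{\Nm}{{\mathrm{Nm}}} \newcommand{\ov}{\overline}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section] \newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma} \newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Cube Sum Curves with Rank One and Non-Trivial {$\Sha[2]$}]{Infinitely many cube sum curves having rank one and non-trivial $2$-torsion in their Tate--Shafarevich group}
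\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kezuka and Li gave a class group criterion for the rank one curves $x^3+y^3=2p$ and $x^3+y^3=2p^2$ to have non-trivial $\Sha[2]$, and found many examples by computer. We prove that infinitely many curves $x^3+y^3=m$ have rank one and non-trivial $\Sha[2]$. We also construct infinitely many $m$ with only three prime factors for which $\Sha[2]$ is non-trivial and the $3^\infty$-Selmer group has corank one. The case of a single varying prime remains open, and we reduce it to prime values of an explicit cubic polynomial.
\end{abstract}

\maketitle

\section{Introduction and the main results}

For a cube free integer $m\geq 3$, consider the elliptic curve
\[C_m\colon x^3+y^3=m.\]
The group $C_m(\BQ)$ is torsion free, and the $2$-torsion points of $C_m$ are governed by the pure cubic field
\[L_m=\BQ\big(\sqrt[3]{m/2}\big).\]
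Given an odd prime $p\equiv 2$ or $5\bmod 9$, we put
\begin{equation}\label{Np}
N_p=2p\ \text{ if } p\equiv 2\bmod 9,\qquad N_p=2p^2\ \text{ if } p\equiv 5\bmod 9.
\end{equation}
Satg\'e \cite{satge} proved that $C_{N_p}$ has rank one. Kezuka and Li \cite[Theorem 1.3]{KL} showed that $\Sha(C_{N_p})[2]\neq 0$ if and only if the class group of $\BQ(\sqrt[3]{p})$ has $2$-rank at least $2$. They found more than three thousand such primes below $10^6$, but their criterion does not by itself yield infinitely many curves.

Much more is known when the prime under study equals the degree of the twist. Cassels \cite{cassels6} showed that $\Sha(C_m)[3]$ is unbounded, Smith \cite{smith} has studied the $\ell$-primary Selmer groups in twist families of degree $\ell$, and Wu and Zhu \cite{WZ} have constructed curves $C_m$ of rank two with any prescribed $\Sha[3^\infty]\simeq(\BZ/3\BZ)^{2k}$. As for the $2$-part, Alp\"oge, Bhargava and Shnidman \cite{ABS} proved that $\Sel_2(C_m)$ has average size $3$ for either root number, and Nakano \cite{nakano} found infinitely many pure cubic fields whose class group has $2$-rank at least $6$. These results produce large $2$-Selmer groups, but do not tell whether they come from points or from $\Sha$. To our knowledge, no infinite family of curves $C_m$ of rank one with $\Sha(C_m)[2]\neq0$ was known.

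Our first main result attaches such a family to each of Satg\'e's curves.

\begin{thm}\label{main1}
Let $p\equiv 2,5\bmod 9$ be an odd prime. There are infinitely many products $n$ of seven distinct primes congruent to $1$ modulo $3$ such that, for $m=N_p\,n$,
\begin{enumerate}
\item the curve $C_m$ has rank $1$, and $\Sha(C_m)[3]=0$;
\item the group $\Sha(C_m)[2]$ contains $(\BZ/2\BZ)^2$;
\item $\rank_2(Cl(L_m))\geq 2$.
\end{enumerate}
For large $X$, the number of such $n\leq X$ is $\gg_p X^{1/3}/(\log X)^6$.
\end{thm}

These curves carry an explicit point of infinite order. The analytic input is a recent theorem of Frei and Tinkov\'a on linear forms in primes with Chebotarev conditions, recalled below as Theorem \ref{FT}.

Our second main result brings the number of odd prime factors down to three. Let $\CQ$ be the set of primes $q\equiv 7\bmod 9$ such that $2$ is a cube modulo $q$, while $3$ and $7$ are not. It has density $2/81$, by Chebotarev's theorem for $\BQ(\mu_9,\sqrt[3]2,\sqrt[3]3,\sqrt[3]7)$.

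\begin{thm}\label{main2}
Let $N=1$ or $2$. Every subset of $\CQ$ of positive upper density in the primes contains infinitely many triples of distinct primes $q_0,q_1,q_2$ such that, for $m=Nq_0q_1^2q_2^2$,
\begin{enumerate}
\item the group $\Sel_{3^\infty}(C_m)$ has corank $1$, so that $C_m$ has rank at most $1$;
\item the group $\Sha(C_m)[2]$ contains $(\BZ/2\BZ)^2$;
\item $\rank_2(Cl(L_m))\geq 2$.
\end{enumerate}
\end{thm}

It has recently been announced \cite{OA1,OA2} that if an elliptic curve over $\BQ$ has $\ell^\infty$-Selmer corank $r\leq 1$ for some prime $\ell$, then its rank and analytic rank are $r$, its Tate--Shafarevich group is finite, and the full Birch--Swinnerton-Dyer formula holds. Our theorems do not use these preprints, but they give the following immediate consequence.

\begin{cor}
Grant the results of \cite{OA1,OA2}. Then every curve in Theorems \ref{main1} and \ref{main2} has rank $1$ and analytic rank $1$, satisfies the full Birch--Swinnerton-Dyer conjecture, and has a finite Tate--Shafarevich group of order divisible by $4$ and prime to $3$.
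\end{cor}

We have not been able to prove that $\Sha(C_{N_p})[2]\neq0$ for infinitely many primes $p$. Our last result shows that, in each of the two residue classes, this would follow from Bunyakovsky's conjecture for a single cubic polynomial.

\begin{thm}\label{main3}
Let $t>20$ be an integer, and let $p$ be a prime of one of the following forms:
\begin{enumerate}
\item $p=t^3-16$ with $t\equiv 9\bmod 12$, so that $p\equiv 2\bmod 9$;
\item $p=t^3-6t^2-84t+392$ with $t\equiv 3\bmod 12$, so that $p\equiv 5\bmod 9$.
\end{enumerate}
Then $\Sha(C_{N_p})[2]\neq 0$ and $\rank_2(Cl(\BQ(\sqrt[3]p)))\geq 2$.
\end{thm}

Both polynomials are irreducible and have no fixed prime divisor on the given progressions. At $t=3$ the second takes the value $113$, the smallest prime in the tables of \cite{KL}.

\medskip

The paper is arranged as follows. We take $m$ to be a value of a binary form $F$, modulo cubes. In Section \ref{section2} we show that rational $2$-torsion on the Jacobian of $\theta^3=F/2$ specializes to elements of $\Sel_2(C_m)$. The use of the Chevalley--Weil principle to construct class groups is well established (see \cite{BG}), and the resulting elements of $\Sha$ are in the spirit of visibility \cite{CM}. Two independent elements are needed, since one may come from a rational point. To bound the rank we want $F$ to be a product of rational linear forms. We can then make these forms prime and perform a $3$-descent, following the combination of descent with additive combinatorics due to Koymans and Pagano \cite{KP} and Zywina \cite{zywina}, and applied to $C_m$ in \cite{WZ}. The main task is to find forms meeting both requirements. Section \ref{section3} uses a curve of genus two to prove Theorem \ref{main2}. Section \ref{section4} uses a curve of genus four, which also gives a point on $C_m$, to prove Theorem \ref{main1}. Theorem \ref{main3} is proved in Section \ref{section5}.

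\medskip

\textbf{Notation and conventions}

We put $K=\BQ(\omega)$, where $\omega$ is a primitive cube root of unity. All Selmer and Tate--Shafarevich groups are over $\BQ$. For a number field $L$, we write $Cl(L)$ for its class group and $\rank_2(Cl(L))=\dim_{\BF_2}Cl(L)/2Cl(L)$. The norm from a cubic algebra to its base field is denoted by $\Nm$. A divisor is called even if all its multiplicities are even.

\section{Elements in the $2$-Selmer group of $C_m$ and the $2$-class group of $L_m$}\label{section2}

We recall the classical $2$-descent (see \cite{cassels} and \cite[Section 4]{KL}). The curve $C_m$ has the model $y^2=x^3-432m^2$, whose cubic defines $L_m$. The group $H^1(\BQ,C_m[2])$ is the group of classes of square norm in $L_m^\times/L_m^{\times2}$, and the same description holds locally. At a prime $\ell\nmid 6m$, the Kummer image consists of those classes which have even valuation at every prime above $\ell$. We will also use the following observation.

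\begin{lem}\label{ramified}
Let $\alpha\in L_m^\times$ have square norm. Then $\alpha$ is a square at the infinite places, and at every odd prime which is totally ramified in $L_m$.
\end{lem}

\begin{proof}
At the real place, $\alpha$ has the sign of its norm. If $\ell$ is odd and $L_\ell=L_m\otimes\BQ_\ell$ is a field, the norm map $L_\ell^\times/L_\ell^{\times2}\to\BQ_\ell^\times/\BQ_\ell^{\times2}$ is surjective, as the degree is odd. Both groups have order $4$, so it is injective.
\end{proof}

Let $\lambda_1,\dots,\lambda_r\in\BZ[u,v]$ be pairwise non-proportional linear forms, with $r\geq3$. Let $F=\prod\lambda_i^{e_i}$, where $e_i\in\{1,2\}$ and $3\mid\sum e_i$. Put $t=u/v$, and let $t_i\in\BP^1(\BQ)$ be the zero of $\lambda_i$. Let $X_F$ be the smooth projective curve with function field
\[\BQ(t,\theta),\qquad \theta^3=F(t,1)/2.\]
There is a single point $P_i$ of $X_F$ above $t_i$, and it is rational. We say that $F$ is \emph{good} if there are $\alpha_1,\alpha_2\in\BQ(X_F)^\times$ with even divisors such that none of $\alpha_1,\alpha_2,\alpha_1\alpha_2$ is a square in $\ov\BQ(X_F)$.

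\begin{prop}\label{spec}
Let $F$ be good. There are a finite set $S_0$ of primes, and for each $\ell\in S_0$ an open neighbourhood $\Omega_\ell$ of $\{t_1,\dots,t_r\}$ in $\BP^1(\BQ_\ell)$, with the following property. Let $S$ be any finite set of primes. Consider the cube free integers $m\geq3$ for which some $(u,v)\in\BZ^2$ satisfies
\begin{enumerate}
\item $F(u,v)\in m\BQ^{\times3}$;
\item $(u:v)\in\Omega_\ell$ for all $\ell\in S_0$;
\item no $\lambda_i(u,v)$ is divisible by the cube of a prime outside $S$.
\end{enumerate}
For all but finitely many of them, $\dim_{\BF_2}\Sel_2(C_m)\geq2$ and $\rank_2(Cl(L_m))\geq2$.
\end{prop}

\begin{proof}
The function $\Nm(\alpha_j)\in\BQ(t)$ has even divisor on $\BP^1$, so it is a constant times a square. Replacing $\alpha_j$ by $\alpha_j\Nm(\alpha_j)$, we may therefore assume that $\alpha_1,\alpha_2$ have square norm. Let $\alpha$ be any of $\alpha_1,\alpha_2,\alpha_1\alpha_2$, and write $\Nm(\alpha)=\nu^2$. The point $t=(u:v)$ determines $m$, so we are free to discard finitely many $t$. By (1), the fibre of $X_F$ above $t$ is the spectrum of $L_m$. We thus obtain a point $P\in X_F(L_m)$ and an element $\alpha(P)\in L_m^\times$ of square norm.

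First, we study $\alpha(P)$ locally. Choose $S_0\supseteq\{2,3\}$ so that $X_F$ has a smooth proper model over $\BZ[1/S_0]$ on which the divisors of $\alpha_1,\alpha_2$ are still even. Pulling back along the integral point extending $P$, we see that $\alpha(P)$ has even valuation at all primes not above $S_0$.

The completion of $\BQ(X_F)/\BQ(t)$ at $P_i$ is a cubic extension $\BQ((z))/\BQ((s))$. In $\BQ((z))$, the function $\alpha$ is a square times a constant $c\in\BQ^\times$. Taking norms shows that $c^3$, and so $c$, is a rational square. Hence $\alpha=g^2\alpha'$ with $g\in\BQ(X_F)^\times$ and $\alpha'(P_i)=1$. As $P_i$ is the only point above $t_i$, the characteristic polynomial of $\alpha'$ over $\BQ(t)$ is regular at $t_i$ and specializes there to $(T-1)^3$. So if $t$ is $\ell$-adically close to $t_i$, all conjugates of $\alpha'(P)$ are close to $1$, and $\alpha(P)$ is a square in $L_m\otimes\BQ_\ell$. This defines the sets $\Omega_\ell$.

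The primes $\ell\geq5$ dividing $m$ are totally ramified in $L_m$. By Lemma \ref{ramified} and (2), $\alpha(P)$ is therefore a square at all places above $6m\infty$, and it has even valuation everywhere. It follows that $\alpha(P)\in\Sel_2(C_m)$, and that $L_m(\sqrt{\alpha(P)})/L_m$ is unramified at every place. By class field theory, it remains to show that $\alpha(P)$ is a square in $L_m$ for only finitely many $t$ satisfying (1) and (3).

The equations $\gamma^2=\alpha$, $\Nm(\gamma)=\nu$, for $\gamma$ in the Weil restriction of $\mathbb G_m$ from $\BQ(X_F)$ to $\BQ(t)$, define an \'etale scheme of degree $4$ over $\BQ(t)$. Let $Y\to\BP^1$ be the corresponding cover by a smooth projective curve. Since $\alpha$ is a square in $\BQ((z))$, this scheme is isomorphic over $\BQ((s))$ to the kernel of the norm on the Weil restriction of $\mu_2$. The algebra of that kernel is $\BQ((s))\times\BQ((z))$. Thus $Y$ has a rational point $R_i$ of ramification index $3$ above $t_i$. If $Y$ were geometrically disconnected, it would therefore have a component of degree $1$, and $\alpha$ would be a square in $\ov\BQ(X_F)$. So $Y$ is geometrically connected.

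Suppose that $\alpha(P)=\gamma^2$ in $L_m$. One of $\pm\gamma$ has norm $\nu(t)$, and gives a point $R\in Y(\BQ)$ above $t$. Enlarge $S$ so that the cover and the points $R_i$ extend over $\BZ[1/S]$, with the pull-back of $t_i$ containing $3R_i$. If $R$ met $R_i$ modulo a prime $\ell\notin S$, then $\ell^3$ would divide $\lambda_i(u,v)$, contrary to (3). Hence $R$ is an $S$-integral point of $Y\setminus\{R_1,R_2,R_3\}$. By Siegel's theorem, a curve with three points removed has only finitely many such points.
\end{proof}

\section{A $3$-descent and the curves with three prime factors}\label{section3}

In this section we give the criterion which bounds the rank, and then prove Theorem \ref{main2}. Let $m\geq3$ be cube free and prime to $3$. Let $\iota$ be the number of primes $\ell\equiv2\bmod3$ dividing $m$. Put $\delta=1$ if $m\equiv\pm1\bmod9$, and $\delta=0$ otherwise. Let $U_m\subset\BQ^\times/\BQ^{\times3}$ be the group of classes $d$, supported on the primes dividing $m$, such that
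\begin{equation}\label{local}
d\in m^{\BZ}\,\BQ_\ell^{\times3}\qquad\text{for all primes }\ell\mid3m.
\end{equation}

\begin{prop}\label{descent}
Suppose that $\iota-\delta$ is even, that $2\dim_{\BF_3}U_m\leq\iota-\delta+2$, and that $\dim_{\BF_2}\Sel_2(C_m)\geq2$. Then $\Sel_3(C_m)$ has order $3$, the group $\Sel_{3^\infty}(C_m)$ has corank $1$, and $\Sha(C_m)[2]$ contains $(\BZ/2\BZ)^2$.
\end{prop}

\begin{proof}
Let $\phi\colon C_m\to C_m'$ be the $3$-isogeny with kernel $\mu_3$. It is classical that $\Sel_\phi(C_m)$ consists of the classes $d$ for which
\[dx^3+d^{-1}y^3=mz^3\]
is everywhere locally soluble (see, for example, \cite[Section 3]{WZ}). The locally soluble classes form a group containing $m$. If $\ell\nmid m$, they must be unit classes, since otherwise the three terms have distinct valuations. For $\ell\nmid3m$ all unit classes occur, by good reduction. For $\ell\mid m$, a primitive solution with $d$ a unit forces $d$ to be a cube modulo $\ell$. For $\ell=3$, the class of $m$ generates the unit classes if $\delta=0$. If $\delta=1$, a unit $d$ which is not a cube gives coefficients $\pm1,\pm2,\pm4$ modulo $9$, and there is no solution. Hence $\Sel_\phi(C_m)=U_m$.

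Let $V$ be the Selmer group of the dual isogeny, whose kernel is $\BZ/3\BZ$. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} gives
\[\frac{\#U_m}{\#V}=\frac13\prod_{\ell\mid3m}\frac{\#\left(m^{\BZ}\BQ_\ell^{\times3}/\BQ_\ell^{\times3}\right)}{\#\mu_3(\BQ_\ell)}=3^{\iota-\delta}.\]
Since $C_m(\BQ)[3]=0$, there is an exact sequence
\[0\to\BZ/3\BZ\to U_m\to\Sel_3(C_m)\to V.\]
Thus $\dim\Sel_3(C_m)\leq2\dim U_m-\iota+\delta-1\leq1$.

The root number of $C_m$ is $(-1)^{1+\iota+\delta}=-1$ by \cite{BS}. By the parity theorem of \cite{DD}, the groups $\Sel_{2^\infty}(C_m)$ and $\Sel_{3^\infty}(C_m)$ have odd corank. The first two assertions follow. As $C_m(\BQ)[2]=0$, the Cassels--Tate pairing shows that $\dim\Sel_2(C_m)$ is odd, and hence at least $3$. The rank is at most $1$, so $\dim\Sha(C_m)[2]\geq2$.
\end{proof}

\begin{lem}\label{good1}
The form $F=uv(u+49v)^2(u+81v)^2$ is good.
\end{lem}

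\begin{proof}
On $X_F$, put $\eta=(t+49)(t+81)/(2\theta)$ and $y=(t^2-63^2)/(4t)$. Then
\[\eta^3=\frac{(t+49)(t+81)}{4t},\qquad \eta^3-1=\frac{(t+63)^2}{4t},\qquad \eta^3-64=\frac{(t-63)^2}{4t}.\]
Also $y+\eta^3=(t+65)/2$, so $\eta$ and $y$ generate the function field. Hence $X_F$ is the genus two curve
\[y^2=(\eta^3-1)(\eta^3-64).\]
The functions $\alpha_1=\eta^2+\eta+1$ and $\alpha_2=\eta^2+4\eta+16$ have even divisors. A non-constant proper factor of the sextic is not a square in $\ov\BQ(X_F)$, so $F$ is good.
\end{proof}

The primes will be supplied by the following theorem.

\begin{thm}[Tao--Ziegler {\cite[Theorem 1.3]{TZ}}]\label{TZ}
Let $f_1,\dots,f_k\in\BZ[w]$ vanish at $0$. Any set of positive upper density in the primes contains infinitely many progressions $u+f_1(w),\dots,u+f_k(w)$ with $w>0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $S_0$ and $\Omega_\ell$ be attached to the form $F$ of Lemma \ref{good1}, and let $M$ be a large power of $\prod_{\ell\in S_0}\ell$. By Theorem \ref{TZ}, the given subset of $\CQ$ contains infinitely many triples of primes outside $S_0$ of the form
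\[q_0=u,\qquad q_1=u+49v,\qquad q_2=u+81v,\qquad\text{where }v=N(Mw)^3,\ w>0.\]
Put $m=Nq_0q_1^2q_2^2$, so that $F(u,v)\in m\BQ^{\times3}$. For $\ell\in S_0$, the point $(u:v)$ is $\ell$-adically close to the zero $(1:0)$ of $F$. So condition (2) of Proposition \ref{spec} holds.

The form $v$ need not satisfy condition (3). However, the proof of Proposition \ref{spec} uses (3) only for three of the linear forms, and we take these to be $u$, $u+49v$, $u+81v$, whose values are prime. Hence $\dim\Sel_2(C_m)\geq2$ and $\rank_2(Cl(L_m))\geq2$, with finitely many exceptions.

We have $m\equiv4N\bmod9$, so $\iota=\delta=N-1$. By Proposition \ref{descent}, it suffices to show that $U_m$ is generated by $m$. Let $d\in U_m$. After multiplying by a power of $m$, we may write $d=N^aq_1^{k_1}q_2^{k_2}$. Modulo $q_1$ we have $q_0\equiv-49v$ and $q_2\equiv32v$, while $2$ and $v$ are non-zero cubes. Condition \eqref{local} at $q_1$ says that $dm^{k_1}$ is a cube in $\BQ_{q_1}$, that is, $49^{k_1}$ is a cube modulo $q_1$. Thus $3\mid k_1$. Similarly $q_0\equiv-81v$ and $q_1\equiv-32v$ modulo $q_2$, so $81^{k_2}$ is a cube modulo $q_2$ and $3\mid k_2$. Finally, if $N=2$, then $m$ is a cube in $\BQ_3$ and $2$ is not, so $3\mid a$. This proves Theorem \ref{main2}.
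\end{proof}

\section{A family of curves $C_m$ with a rational point}\label{section4}

We now prove Theorem \ref{main1}. We first construct a good product of six linear forms whose values are sums of two cubes. We then choose prime values of these forms for which $U_m$ is small.

Consider the four coprime integers
\begin{align*}
W_1&=352314=2\cdot3^2\cdot23^2\cdot37, & W_2&=24986=2\cdot13\cdot31^2,\\
W_3&=-293265=-3^2\cdot5\cdot7^3\cdot19, & W_4&=-84035=-5\cdot7^5.
\end{align*}
Their sum is zero, and
\begin{equation}\label{sums}
W_1+W_2=2^2\cdot5^2\cdot7^3\cdot11,\qquad W_1+W_3=3^{10},\qquad W_1+W_4=11\cdot29^3.
\end{equation}
We work with the lattice
\[\Lambda=\Big\{x\in\BZ^4:\sum W_ix_i=0\Big\}\Big/\BZ(1,1,1,1),\]
which we identify with $\BZ^2$. For each of the six pairs $e=ij$ with $i<j$, define a linear form on $\Lambda$ by $\lambda_{ij}=x_i-x_j$, except that $\lambda_{24}=x_4-x_2$. Up to sign, the determinant of two forms on $\Lambda$ is the determinant of these two forms and $\sum W_ix_i$ on $\BZ^4/\BZ(1,1,1,1)$. Reading the pairs as unordered, we find for $\{i,j,k,l\}=\{1,2,3,4\}$ that
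\begin{equation}\label{dets}
\det(\lambda_{ij},\lambda_{ik})=\pm W_l,\qquad\det(\lambda_{ij},\lambda_{kl})=\pm(W_i+W_j).
\end{equation}
In particular, the six forms are pairwise non-proportional. Put
\[A=\lambda_{12}\lambda_{34},\qquad B=\lambda_{13}\lambda_{24},\qquad C=\lambda_{14}\lambda_{23},\qquad F=ABC.\]
Then $A+B+C=0$, and so
\begin{multline}\label{point}
(A^3-B^3+6A^2B+3AB^2)^3+(B^3-A^3+6AB^2+3A^2B)^3\\=-27(A^2+AB+B^2)^3F.
\end{multline}
Thus every non-zero value of $F$ is a sum of two rational cubes.

\begin{prop}\label{good2}
The form $F=ABC$ is good.
\end{prop}

\begin{proof}
The expression $Z=\sum W_ix_i^2$ is a well-defined quadratic form on $\Lambda$. The zeros of $A$ are $(0,0,W_4,-W_3)$ and $(W_2,-W_1,0,0)$, where $Z/B$ equals $-(W_1+W_2)$ and $W_1+W_2$ respectively. As these values differ,
\begin{equation}\label{indep}
Z\text{ is not a linear combination of }A\text{ and }B.
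\end{equation}
In the same way, $Z/A=\pm(W_1+W_3)$ at the zeros of $B$, and $Z/A=\pm(W_1+W_4)$ at the zeros of $C$.

A binary quartic $\sum_i\binom4ia_iX^{4-i}Y^i$ has the invariants
\[I=a_0a_4-4a_1a_3+3a_2^2,\qquad J=a_0a_2a_4+2a_1a_2a_3-a_0a_3^2-a_1^2a_4-a_2^3,\]
of weights $4$ and $6$. The quartic
\[\varphi(X,Y)=A(X^4+2X^3Y)+B(2XY^3+Y^4)\]
has $I=0$ and $J=F/4$. Let $s_1,s_2$ be the roots of $490s^2+602s-729$, and put $\Delta=(s_1-s_2)^2\in\BQ^\times$. From now on, $a_0,\dots,a_4$ denote the coefficients of $\varphi(s_1X+s_2Y,X+Y)$, which has $I=0$ and $J=\Delta^3F/4$. They are linear combinations of $A$ and $B$, and $a_2$ is rational because it is symmetric in $s_1,s_2$.

We compute $a_0a_4=\varphi(s_1,1)\varphi(s_2,1)$. At the zeros of $A$, $B$, $C$, the polynomial $\varphi(s,1)$ equals
\[B(2s+1),\qquad As^3(s+2),\qquad A(s+1)^3(s-1),\]
respectively. For $h(s)=2s+1,\ s,\ s+2,\ s+1,\ s-1$, the number $490h(s_1)h(s_2)$ equals $-3630,\ -729,\ 27,\ -841,\ 363$. So at these zeros, $490^4a_0a_4$ equals
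\[-490^3\cdot3630\,B^2,\qquad-729^3\cdot27\,A^2,\qquad-841^3\cdot363\,A^2.\]
By \eqref{sums}, this is $-3Z^2$ in each case. Two quartic forms which agree at six distinct points are equal, and therefore
\[a_0a_4=y^2,\qquad\text{where }y=\sqrt{-3}\,Z/490^2.\]
By \eqref{indep}, $a_0$ and $a_4$ are not proportional. As $A$ and $B$ are coprime, so are $a_0$ and $a_4$. Hence $a_0$ is the square of a linear form over $\ov\BQ$.

The relation $I=0$ reads $4a_1a_3=y^2+3a_2^2$. It gives
\[(a_2+y)^3-2J=4a_1a_3y+2a_0a_3^2+2a_1^2a_4=2(a_0a_3+a_1y)^2/a_0.\]
Thus the quadratic form $\xi=(a_2+y)/\Delta$, which is defined over $K$, satisfies
\[\xi^3-F/2=G^2\]
for a cubic form $G$ over $\ov\BQ$. Since $F$ has no repeated factor, $\xi$ and $G$ have no common zero.

We now set $v=1$ and view these forms as functions on $X_F$. The three functions $\omega^k\xi-\theta$ have product $G^2$, and no two of them vanish at the same point of the affine curve $\theta^3=F(t,1)/2$. So each has even order at all such points. The same argument in the chart $u=1$ applies to $(\omega^k\xi-\theta)/t^2$, and shows that their divisors are even. Let a bar denote conjugation of $K$, and put
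\[\alpha_k=(\theta-\omega^k\xi)(\theta-\ov\omega^k\ov\xi)\in\BQ(X_F)^\times\qquad(k=0,1,2).\]
These functions have even divisors, and $\alpha_0\alpha_1\alpha_2$ is a square in $\ov\BQ(X_F)$. It remains to show that no $\alpha_k$ is a square in $\ov\BQ(X_F)$.

Suppose that $\alpha_k=\gamma^2$. Then $\gamma$ is regular on the smooth affine curve, so $\gamma=g_0+g_1\theta+g_2\theta^2$ with $g_i\in\ov\BQ[t]$. Moreover, $\gamma/t^2$ is regular above $t=\infty$. Averaging over $\theta\mapsto\omega\theta$, the same is true of $g_2\theta^2/t^2$, which forces $g_2=0$. Comparing coefficients of powers of $\theta$, we get $\omega^k\xi=\ov\omega^k\ov\xi$. This says that $(\omega^k-\ov\omega^k)a_2+(\omega^k+\ov\omega^k)y=0$, contrary to \eqref{indep}.
\end{proof}

We will use the following special case of a theorem of Frei and Tinkov\'a, which we quote from the statement in \cite[Section 2.3]{WZ}.

\begin{thm}[Frei--Tinkov\'a]\label{FT}
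Let $H/\BQ$ be a finite Galois extension whose maximal abelian subfield is $K$. Let $\mathcal C_1,\dots,\mathcal C_6$ be conjugacy classes of $\Gal(H/\BQ)$ contained in $\Gal(H/K)$. Let $\psi_1,\dots,\psi_6$ be integral affine forms in two variables, all of whose values are congruent to $1$ modulo $3$, and whose product has no fixed prime divisor. Suppose that their linear parts are pairwise non-proportional and are all positive at some real point. Then there are $\gg T^2/(\log T)^6$ integer points of size $O(T)$ at which the $\psi_i$ are distinct primes with Frobenius classes $\mathcal C_i$.
\end{thm}

Fix $p$ as in Theorem \ref{main1}. Let $S_0$ and $\Omega_\ell$ be attached to $F$ by Proposition \ref{spec}. Let $S$ consist of $S_0$, the prime $p$ and the primes up to $37$. All the determinants \eqref{dets} are then $S$-units. Fix a prime $q\notin S$ which splits completely in $K(\sqrt[3]\ell:\ell\in S)$. To each pair $e$ we assign a prime $\ell_e$ as follows:
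\[\begin{array}{c|cccccc}
e&23&14&12&13&24&34\\ \hline
\ell_e&37&13&19&2&p&q
\end{array}\]

\begin{lem}\label{primes}
There are non-zero integers $d_e$, each a cube times a product of primes in $(S\cup\{q\})\setminus\{13,19,37\}$, and $\gg T^2/(\log T)^6$ points $x\in\Lambda$ of size $O(T)$, with the following properties.
\begin{enumerate}
\item The numbers $q_e=\lambda_e(x)/d_e$ are distinct primes congruent to $1$ modulo $3$. They lie outside $S\cup\{q\}$ and divide no $d_{e'}$.
\item For $m=N_p\,q\prod_eq_e$, we have $F(x)\in m\BQ^{\times3}$ and $m\not\equiv\pm1\bmod9$. The image of $x$ in $\BP^1$ lies in $\Omega_\ell$ for all $\ell\in S_0$.
\item The six primes $q_e$ lie in one and the same non-trivial class of $\BF_q^\times/\BF_q^{\times3}$.
\item The only prime in $S\cup\{q\}$ which is not a cube modulo $q_e$ is $\ell_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Take six distinct primes $r_e\equiv2\bmod3$ outside $S$, and let $S^*$ be the union of $S$, $\{q\}$ and $\{r_e\}_e$. For each $\ell\in S^*$ we choose $x_\ell\in\Lambda\otimes\BZ_\ell$ with $F(x_\ell)\neq0$. Write $y_e$ for a generator of the kernel of $\lambda_e$ on $\Lambda$. For $e'\neq e$, the integer $\lambda_{e'}(y_e)$ divides $\det(\lambda_e,\lambda_{e'})$, so it is an $S$-unit.

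For $\ell\in S$, take $x_\ell$ very close to some $y_e$, with $F(x_\ell)\in N_p\BQ_\ell^{\times3}$. This is possible because the zeros of $F$ are simple. If $\ell$ is $37$, $13$ or $19$, it divides exactly one $W_i$ and none of the numbers \eqref{sums}, and we take $e$ to contain $i$. By \eqref{dets}, the other five forms are then units at $x_\ell$. So all six have valuation divisible by $3$.

For $\ell=q$, fix an integer $g$ which is not a cube modulo $q$. Take $x_q\equiv gy_{12}\bmod q$ with $\lambda_{12}(x_q)\equiv gq\bmod q^2$. For $\ell=r_e$, take $x_\ell$ such that $\ord_\ell\lambda_e(x_\ell)$ is $0$ or $3$, and the other five forms are units. Now put
\[d_e=\pm\prod_{\ell\in S^*}\ell^{\,\ord_\ell\lambda_e(x_\ell)},\]
where the sign is that of $\lambda_e$ at a fixed real point with $F\neq0$. Since $r_e^3\equiv-1\bmod3$, we may choose between the valuations $0$ and $3$ so that $\lambda_e(x_3)/d_e\equiv1\bmod3$.

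Let $M$ be a large power of $\prod_{\ell\in S^*}\ell$. On the coset of $M\Lambda$ determined by the $x_\ell$, the functions $\lambda_e/d_e$ are integral affine forms. Their values are prime to $S^*$ and congruent to $1$ modulo $3$. Their product has no fixed prime divisor $\ell\notin S^*$, since six lines do not cover $\BF_\ell^2$ when $\ell>37$. We apply Theorem \ref{FT} with $H=K(\sqrt[3]\ell:\ell\in S\cup\{q\})$. The cube roots are independent over $K$, so (4) defines a conjugacy class for each $e$. This gives (1) and (4).

We have $\prod_ed_e\in N_p\,q\,\BQ^{\times3}$, and so $F(x)\in m\BQ^{\times3}$. Thus $m\in N_p\BQ_3^{\times3}$, and $m\equiv\pm N_p\equiv\pm4\bmod9$. This proves (2). Finally, every $S$-unit is a cube modulo $q$, so each $q_e$ is $g$ times a cube modulo $q$. This proves (3).
\end{proof}

\begin{lem}\label{small}
For $m$ as in Lemma \ref{primes}, we have $\dim_{\BF_3}U_m\leq2$.
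\end{lem}

\begin{proof}
Let $d=2^ap^bq^c\prod_eq_e^{k_e}\in U_m$, with exponents in $\BF_3$. By \eqref{local}, $d/m^c$ is a cube in $\BQ_q$. As $2$ and $p$ are cubes modulo $q$, Lemma \ref{primes} (3) gives
\begin{equation}\label{total}
\sum_ek_e=0.
\end{equation}
Next, fix $e$. Since $\lambda_e(x)\equiv0\bmod q_e$, there is $h\in\BF_{q_e}^\times$ such that
\[\lambda_{e'}(x)\equiv h\det(\lambda_e,\lambda_{e'})\bmod q_e\qquad\text{for all }e'.\]
The exponent of $h$ in $d/m^{k_e}$ is $\sum_{e'}(k_{e'}-k_e)$, which vanishes by \eqref{total}. (A similar elimination is used in \cite[Section 5]{WZ}.) So condition \eqref{local} at $q_e$ says that the rational number
\[2^ap^bq^c\,(N_p\,q)^{-k_e}\prod_{e'\neq e}\left(\frac{\det(\lambda_e,\lambda_{e'})}{d_{e'}}\right)^{k_{e'}-k_e}\]
is a cube modulo $q_e$. By Lemma \ref{primes} (4), this means that its valuation at $\ell_e$ is divisible by $3$.

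The primes $37$, $13$, $19$ exactly divide $W_1$, $W_2$, $W_3$, and their valuations in each $d_{e'}$ are divisible by $3$. Taking $e=23,14,12$ and using \eqref{dets}, we obtain
\[k_{23}+k_{24}+k_{34}=0,\qquad k_{13}+k_{14}+k_{34}=0,\qquad k_{12}+k_{14}+k_{24}=0.\]
Together with \eqref{total}, these are four independent equations, so $(k_e)$ lies in a space of dimension $2$. If all $k_e$ vanish, the conditions for $e=13,24,34$ give $a=b=c=0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $x$ and $m$ be as in Lemma \ref{primes}, and put $n=q\prod_eq_e$. Conditions (1)--(3) of Proposition \ref{spec} hold with the set $S^*$. So, with finitely many exceptions, $\dim\Sel_2(C_m)\geq2$ and $\rank_2(Cl(L_m))\geq2$. Here $\iota=2$ and $\delta=0$. By Lemma \ref{small} and Proposition \ref{descent}, the group $\Sel_3(C_m)$ has order $3$ and $\Sha(C_m)[2]$ contains $(\BZ/2\BZ)^2$.

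By \eqref{point}, $C_m$ has a non-zero rational point, which has infinite order. Hence $C_m$ has rank $1$ and $\Sha(C_m)[3]=0$. Finally, $n\ll T^6$, and each $n$ comes from at most $6!$ points $x$. Taking $T$ to be a small constant times $X^{1/6}$ gives the lower bound.
\end{proof}

\section{The curves $C_{2p}$ and $C_{2p^2}$ for prime values of two cubic polynomials}\label{section5}

Let $p\equiv2,5\bmod9$ be an odd prime. Write $N_p=2p^j$ as in \eqref{Np}, and put $\epsilon=(-1)^{j-1}$. In this section $\theta=\sqrt[3]p$ and $L=\BQ(\theta)$, whose ring of integers is $\BZ[\theta]$. We use the model $Y^2=X^3-27p^{2j}$ of $C_{N_p}$, for which the Kummer map is given by $X-3\theta^{2j}$.

\begin{prop}\label{tworeps}
Suppose that $p\equiv1\bmod4$ and $\theta^2>27$, and that
\[p=x^3-\epsilon y^2=z^3+3\epsilon w^2\]
for integers $x,y,z,w$ with $y,w$ even and $|x|,|z|\leq2\theta$. Then $\dim_{\BF_2}\Sel_2(C_{N_p})\geq2$.
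\end{prop}

\begin{proof}
The elements $\alpha_1=\epsilon(x-\theta)$ and $\alpha_2=-3\epsilon(z-\theta)$ have norms $y^2$ and $81w^2$. Above a prime $\ell\nmid6p$, each is divisible by at most one prime of $L$, which has degree one. So their valuations above $\ell$ are even. At $3$, $p$ and $\infty$ they are local squares, by Lemma \ref{ramified}.

At $2$ we have $L\otimes\BQ_2=\BQ_2\times K_2$, where $K_2=\BQ_2(\omega)$. The image of $\theta$ is $(\theta_0,\omega\theta_0)$ with $\theta_0\in1+4\BZ_2$, and a class of square norm is determined by its component in $K_2^\times/K_2^{\times2}$. A unit $1+4a$ of $K_2$ is a square exactly when the residue of $a$ has trace zero to $\BF_2$. The local point with $X=1/4$ maps to $1-12(\omega\theta_0)^{2j}$, which is therefore not a square. Hence the Kummer image contains all units congruent to $1$ modulo $4$. The local point of order two, with $X=3\theta_0^{2j}$, maps to the class of $3(1-\omega^{2j})$. As $-3$ and $\omega$ are squares in $K_2$, this is the class of $\epsilon(1-\omega)$. Now $x\equiv z\equiv1\bmod4$, so $\alpha_1\equiv\alpha_2\equiv\epsilon(1-\omega)\bmod4$ in $K_2$. Thus $\alpha_1,\alpha_2\in\Sel_2(C_{N_p})$.

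Let $\alpha$ be one of $\alpha_1,\alpha_2,\alpha_1\alpha_2$. Its complex conjugates have absolute value at most $27\theta^2<\theta^4$. Suppose that $\alpha=\gamma^2$, with $\gamma=a+b\theta+c\theta^2$ and $a,b,c\in\BZ$. Then $|c|\theta^2$ is at most the largest absolute value of a conjugate of $\gamma$, so $c=0$. The coefficient of $\theta^2$ in $\alpha$ is then $b^2$. For $\alpha_1\alpha_2$ this gives $b^2=-3$, and in the other two cases it gives $\alpha\in\BQ$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
In both cases $p\equiv1\bmod4$. We have the identities
\begin{align*}
t^3-16&=t^3-4^2=(t-4)^3+3(2t-4)^2,\\
t^3-6t^2-84t+392&=(t-14)^3+(6t-56)^2=(t+14)^3-3(4t+28)^2.
\end{align*}
In the first case $\theta\geq t-1\geq20$. In the second, $t\geq27$ and $\theta\geq t-4$. So the hypotheses of Proposition \ref{tworeps} hold. Since $C_{N_p}$ has rank $1$ by \cite{satge} and has no rational $2$-torsion, we obtain $\Sha(C_{N_p})[2]\neq0$. The assertion on the class group then follows from \cite[Theorem 1.3]{KL}.
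\end{proof}

\end{document}
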